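\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Realization Theorem~(\cite{BFW17})}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\erg}{\mathrm{erg}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

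\begin{document}

\title[Correlation sequences of ergodic systems]{The correlation sequences of sets in ergodic systems are not a Borel family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan, Frantzikinakis, and Wierdl showed that for every symmetric probability measure $\sigma$ on the circle, some measure preserving system has a set $A$ with $\mu(A\cap T^{-n}A)-\mu(A)^2=\frac18\widehat\sigma(n)$ for all $n\in\N$. We prove that the measures for which the system can be taken ergodic, or weakly mixing, form a complete analytic set. Hence no Borel criterion describes them. The same holds with any constant in $(0,\frac14]$ in place of $\frac18$. We also prove that the multiple correlation functions of any fixed order of sets in ergodic systems form a complete analytic set, although without ergodicity they form a compact set.
\end{abstract}

\maketitle

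\section{Introduction}

Let $A$ be a set in a measure preserving system, and let
$$
d_A(n):=\mu(A\cap T^{-n}A)-\mu(A)^2 .
$$
The Khintchine recurrence theorem says that $\limsup_n d_A(n)\geq 0$. In their study of the signs and sizes of these numbers, Boshernitzan, Frantzikinakis, and Wierdl found that, up to a constant factor, positive definiteness is the only restriction on them (see Theorem~2.4 of their paper and the first remark after it).

\begin{theoremA}
For every symmetric probability measure $\sigma$ on $\T$, there are a system and a set $A$ with $d_A(n)=\frac18\widehat\sigma(n)$ for all $n\in\N$.
\end{theoremA}

The system in their proof is not ergodic, and this cannot always be repaired, even for continuous $\sigma$. Foia\c{s} and Str\u{a}til\u{a} \cite{FS68} proved that a real ergodic process is Gaussian if its spectral measure is continuous and carried by $K\cup(-K)$ for a Kronecker set $K$. Such a measure cannot occur above in an ergodic system, because the singular component of $\one_A$ would be both Gaussian and bounded. So we are led to ask:

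\begin{question}
For which $\sigma$ can the system in the Realization Theorem be taken ergodic? For which $\sigma$ can it be taken weakly mixing?
\end{question}

We show that neither question has an answer expressible by Borel conditions on $\sigma$: both sets of measures are complete analytic (see Theorem~\ref{T:main}). In particular, they cannot be described by countably many inequalities and limit relations among the Fourier coefficients, however these are combined.

If ergodicity is not required, the situation is very different. McMillan \cite{Mc55} characterized the covariances of stationary $\pm1$ valued processes by linear inequalities; see \cite{La13,EL26} for later work. For pure point spectrum, the related inverse problem of diffraction was studied by Lenz and Moody \cite{LM11}. Once \emph{all} the multiple correlations of a set are given, ergodicity is also a simple, $G_\delta$, condition. This suggests a second question:

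\begin{question}
Is there a Borel criterion for ergodic realizability if the multiple correlations are prescribed up to some fixed order?
\end{question}

Again the answer is negative, for every order (see Theorem~\ref{T:multi}).

The closest earlier results of this kind that we know concern transformations: distality is not a Borel property \cite{BF95}, and isomorphism of ergodic systems is a complete analytic relation \cite{FRW11}. Our problem has a different difficulty. We must construct a single numerical sequence that forces every ergodic realization to contain a certain infinite object, and we must compute this sequence without knowing the object.

\section{Main results}

A \emph{system} is an invertible measure preserving transformation $T$ of a standard probability space $(X,\mu)$. These assumptions cost nothing, since one can always pass to the two-sided process generated by a set. We write $Tf:=f\circ T$ and $e(t):=e^{2\pi it}$, and we denote the invariant $\sigma$-algebra by $\I$. Identities between sets and functions hold almost everywhere.

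\begin{definition}
A \emph{tree} is a non-empty set $\tau$ of finite $0$-$1$ words that is closed under taking initial segments, and in which every word has a proper extension. A \emph{branch} is a sequence $z\in\{0,1\}^\N$ all of whose initial segments lie in $\tau$. We call $\tau$ \emph{good} if some branch contains infinitely many $1$'s.
\end{definition}

The trees form a compact metrizable space, in which the good trees form a complete analytic set \cite[27.3]{Ke95}. This means that the set is analytic, and that every analytic subset of the Cantor space is its preimage under a continuous map. Such a set is not Borel.

\subsection{Correlation sequences}
Let $\mathcal P$ be the compact space of symmetric probability measures on $\T$. Our main result answers Question~1.

\begin{theorem}\label{T:main}
Let $0<\kappa\leq\frac14$. There is a continuous map $\tau\mapsto\sigma_\tau$ from trees to $\mathcal P$, whose values are continuous measures, with the following properties.
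\begin{enumerate}[(i)]
\item If $\tau$ is good, then some weakly mixing system has a set $A$ with $\mu(A)=\frac12$ and $d_A(n)=\kappa\,\widehat{\sigma_\tau}(n)$ for every $n\in\N$.
\item If $\tau$ is not good, then no ergodic system has a set $A$ with $d_A(n)=\kappa\,\widehat{\sigma_\tau}(n)$ for every $n\in\N$.
\end{enumerate}
Consequently, the set of $\sigma\in\mathcal P$ such that $(\kappa\,\widehat\sigma(n))_{n\in\N}$ is the sequence $d_A$ of a set in an ergodic system is complete analytic. The same is true for weakly mixing systems.
\end{theorem}

\begin{remarks}
$\bullet$ For $\kappa\leq\frac18$, the Realization Theorem, applied to a mixture of $\sigma$ and Lebesgue measure, realizes every $\sigma$ in some system. Also, every $\sigma_\tau$ is the spectral measure of a weakly mixing Gaussian process. So the complexity comes from asking for a set and for ergodicity at the same time.

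$\bullet$ The case $\kappa=\frac14$ of the proof shows that the covariances of ergodic $\pm1$ valued processes with mean zero form a complete analytic set.
\end{remarks}

\subsection{Multiple correlations}
For $k\in\N$, the \emph{correlation function of order $k$} of a set $A$ is
$$
c_A(n_1,\ldots,n_k):=\mu(A\cap T^{-n_1}A\cap\cdots\cap T^{-n_k}A),\qquad n_1,\ldots,n_k\in\Z .
$$
It contains the correlations of lower order, and we write $c_A(n)$ for $c_A(n,0,\ldots,0)$. Let $\C^k\subset[0,1]^{\Z^k}$ be the set of all such functions. Let $\C^k_\erg$ and $\C^k_\wm$ consist of those that occur in ergodic and in weakly mixing systems. The set $\C^k$ is a continuous image of the space of shift invariant measures on $\{0,1\}^\Z$, so it is compact.

\begin{theorem}\label{T:multi}
For every $k\in\N$ there is a continuous map from trees to $\C^k$ that sends good trees into $\C^k_\wm$ and all other trees outside $\C^k_\erg$. Consequently, $\C^k_\erg$ and $\C^k_\wm$ are complete analytic, and no Borel set lies between them.
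\end{theorem}

\subsection{Combinatorial consequences}
Let $d(E)$ denote the density of $E\subset\N$. We call $E$ \emph{homogeneous} if every finite intersection $F$ of sets $E-n$, $n\geq0$, has a density and is evenly spread over most long intervals, in the sense that
\begin{equation}\label{E:hom}
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{m=1}^N\Big|\frac{|F\cap(m,m+H]|}{H}-d(F)\Big|=0 .
\end{equation}

\begin{corollary}\label{C:comb}
Let $0<\kappa\leq\frac14$. The set of $\sigma\in\mathcal P$ for which some homogeneous set $E$ satisfies $d(E\cap(E-n))=d(E)^2+\kappa\,\widehat\sigma(n)$ for every $n\in\N$ is complete analytic.
\end{corollary}

\subsection{Ideas of the proof}
In Section~\ref{S:arrays} we store a branch of $\tau$ in a stationary array. Correlations of order $k$ verify that a branch is stored, but they do not depend on which branch it is. The array can be ergodic only if the branch has infinitely many $1$'s. The method of hiding comes from cryptography: we use additive secret sharing, as in the private circuits of \cite{ISW03} and in the spirit of zero-knowledge proofs \cite{GMW91}, together with Tseitin's parity equations on a graph \cite{Ts68}.

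In Section~\ref{S:sets} we code the array by one set, and in Section~\ref{S:wm} we pass to weakly mixing systems. There we use skew products of the type studied in \cite{LL01}. We also use a standard device from the proof of the Foia\c{s}--Str\u{a}til\u{a} theorem: strong limits of powers of $T$ can be detected from the spectral measure.

Up to this point the argument depends on correlations taking extreme values. In Section~\ref{S:proofs} we reach small values of $\kappa$ by adding several copies, which ergodicity forces to be independent.

\subsection{Open problems}
Our measures $\sigma_\tau$ are rigid, so they say nothing about mixing systems.

\medskip\noindent{\bf Problem 1.} {\em Do the sequences $d_A$ of sets in mixing systems form a Borel set?}

\medskip\noindent{\bf Problem 2.} {\em Do the non-negative sequences $d_A$ of sets in ergodic systems form a Borel set?}

\medskip
We also do not settle the question from \cite{BFW17} of whether every weakly mixing system has a set with $0<\mu(A)<1$ and $d_A\geq0$. For mixing systems this was proved by Adams \cite{Ad17}.

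\section{From trees to arrays}\label{S:arrays}

Fix $k\in\N$ and let $p:=k+1$.

\subsection{Rules and cells}
For each \emph{level} $\ell\in\N$ we introduce variables
$$
s^\ell_1,\ldots,s^\ell_{p\ell+1}\in\F_2^\ell,\qquad u^\ell_1,\ldots,u^\ell_p\in\F_2,
$$
and we put $s^\ell:=\sum_i s^\ell_i$ and $u^\ell:=\sum_i u^\ell_i$. Let $\pi$ delete the last letter of a word, and let $\lambda$ return it. Given a tree $\tau$, the \emph{rules of level $\ell$} are
\begin{equation}\label{E:rules}
s^\ell=\pi(s^{\ell+1}),\qquad s^\ell\in\tau,\qquad \lambda(s^\ell)=0\ \Longrightarrow\ u^\ell=u^{\ell+1}.
\end{equation}
Together they say that the following vector in $\F_2^{\ell+2}$ vanishes:
$$
F^\ell:=\Big(s^\ell+\pi(s^{\ell+1}),\ \one_{\{s^\ell\notin\tau\}},\ \big(1+\lambda(s^\ell)\big)(u^\ell+u^{\ell+1})\Big).
$$

A \emph{cell of level $\ell$} is a set of variables of levels $\ell$ and $\ell+1$ that contains at most $\ell$ of the $s$-variables and at most one $u$-variable. Let $J_\ell$ be the set of these cells, and note that $|J_\ell|>p$. Every function $\F_2^\ell\to\F_2$ is a multilinear polynomial of degree at most $\ell$. So, on expanding $F^\ell$ and grouping the monomials by the variables that they involve, we get
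$$
F^\ell=\sum_{j\in J_\ell}F^\ell_j ,
$$
where $F^\ell_j$ is a function of the variables in $j$. It depends on $\tau$ only through the words of length $\ell$.

A \emph{content} of the cell $j\in J_\ell$ consists of values for the variables in $j$, and of a vector $e_{jj'}\in\F_2^{\ell+2}$ for each $j'\in J_\ell\setminus\{j\}$. It is \emph{legal} if
\begin{equation}\label{E:legal}
\sum_{j'\neq j}e_{jj'}=F^\ell_j .
\end{equation}
Let $\A_\ell$ be the finite set of triples $(\ell,j,\gamma)$, where $j\in J_\ell$ and $\gamma$ is a content of $j$, legal or not. This set does not depend on $\tau$. We put
$$
\alpha_\ell:=|\A_\ell|,\qquad M_0:=1,\qquad M_\ell:=4^{\alpha_\ell}M_{\ell-1},\qquad L_\ell:=M_{\ell+1}.
$$

\begin{lemma}\label{L:flow}
Fix values of the variables of levels $\ell$ and $\ell+1$. The equations \eqref{E:legal}, $j\in J_\ell$, have a symmetric solution, that is, one with $e_{jj'}=e_{j'j}$, if and only if $F^\ell=0$. In this case, choose such a solution uniformly at random, and let $K\subsetneq J_\ell$. Then the entries $e_{jj'}$ with $j\in K$ are uniformly distributed among the symmetric solutions of the equations with $j\in K$.
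\end{lemma}

\begin{proof}
Consider a symmetric matrix with zero diagonal in characteristic $2$. Its row sums add up to $0$. Conversely, any row sums $v_j$ that add up to $0$ occur: fix $j_0$, put $e_{j_0j}=e_{jj_0}=v_j$ for $j\neq j_0$, and let the other entries be $0$. This proves the first claim.

Now take a symmetric solution of the equations with $j\in K$. To extend it, we need a symmetric matrix on $J_\ell\setminus K$ with row sums $F^\ell_j+\sum_{i\in K}e_{ij}$. These add up to $F^\ell=0$, so an extension exists. Restriction is therefore a surjective affine map, and it preserves uniform distribution.
\end{proof}

\subsection{Arrays}
Let $\Z_2$ be the group of dyadic integers, with Haar measure.

\begin{definition}
An \emph{array} $\xi$ consists of a system $(X,\mu,T)$, a map $\omega\colon X\to\Z_2$ with $T\omega=\omega+1$, and functions $\xi_a\colon X\to\{0,1\}$, $a\in\bigcup_\ell\A_\ell$, such that
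$$
T\xi_a=\xi_a\quad\text{outside }\{\omega\equiv-1 \bmod L_\ell\}\qquad\text{for } a\in\A_\ell .
$$
It is \emph{ergodic} if the system is. Two arrays \emph{agree locally} if, for every $\ell$, they give the same values to
$$
\int\xi_{a_0}\cdots\xi_{a_k}\,d\mu\quad(a_0,\ldots,a_k\in\A_\ell)
\qquad\text{and}\qquad
\int\xi_a\xi_b\,d\mu\quad(a\in\A_\ell,\ b\in\A_{\ell+1}).
$$
\end{definition}

Given $\omega$, the \emph{blocks of level $\ell$} are the intervals $[n,n+L_\ell)$ with $\omega+n\equiv0 \bmod L_\ell$. Thus, for $a\in\A_\ell$, the sequence $\xi_a(T^nx)$ is constant on each of these blocks. Each block lies in a unique block of the next level, its \emph{parent}.

\begin{proposition}\label{P:array}
For every tree $\tau$ and every branch $z$ of $\tau$, there is an array $\xi=\xi^{\tau,z}$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\ell$ and $j\in J_\ell$ we have $\sum_\gamma\xi_{(\ell,j,\gamma)}=1$.
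\item Let $a_0,\ldots,a_k$ have level at most $\ell$, and let $n_0,\ldots,n_k\in\Z$. Then the function $\E(\prod_iT^{n_i}\xi_{a_i}\,|\,\omega)$ on $\Z_2$ is determined by the words of $\tau$ of length at most $\ell$. In particular, it does not depend on $z$.
\item If $z$ has infinitely many $1$'s, then $\xi$ is ergodic.
\item If some ergodic array agrees locally with $\xi$, then $\tau$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\omega\in\Z_2$ at random, and make the following choices.

First, attach a bit $b(I)$ to every block $I$. The blocks of the levels $\ell$ with $z_\ell=1$ receive independent fair bits. If $I$ has level $\ell$ and $z_\ell=0$, it receives the bit of its nearest ancestor whose level $\ell'$ has $z_{\ell'}=1$. All blocks with no such ancestor receive one common fair bit, independent of the others.

Second, independently for each block $I$ of level $\ell$, choose values for the variables of level $\ell$, uniformly subject to
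$$
s^\ell=(z_1,\ldots,z_\ell),\qquad u^\ell=b(I).
$$
The values chosen for $I$ and for its parent satisfy \eqref{E:rules}.

Third, independently for each block $I$ of level $\ell$, choose a uniformly random symmetric solution of \eqref{E:legal} for these values.

Each cell $j\in J_\ell$ now has a content in each block of level $\ell$. We record $\omega$ and, for every $n\in\Z$, the contents of all cells in the blocks containing $n$. The law of this record is invariant under the shift combined with $\omega\mapsto\omega+1$. This is our system. We let $\xi_{(\ell,j,\gamma)}$ indicate that $j$ has content $\gamma$ in the block of level $\ell$ containing $0$. Property (i) is clear.

\smallskip
\emph{Proof of (ii).} Fix $\omega$ and $p$ cells, each in a specified block. They contain at most $p\ell'$ of the $p\ell'+1$ $s$-variables of any one block of level $\ell'$. So the $s$-variables in these cells are independent and uniform, and they are independent of the $u$-variables.

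The cells contain at most $p$ of the $u$-variables. If these are not the $p$ variables of a single block, they are independent and uniform even given all the bits $b(I)$. If they are the $p$ variables of one block $I$, they are independent and uniform because $b(I)$ is a fair bit.

Finally, condition on all the variables. By Lemma~\ref{L:flow}, the law of the vectors $e_{jj'}$ in our cells depends only on the values $F^{\ell'}_j$ of these same cells. Hence the joint law of the $p$ contents is determined by the functions $F^{\ell'}_j$ with $\ell'\leq\ell$.

\smallskip
\emph{Proof of (iii).} Let $f,g$ be bounded functions of $\omega$ and of finitely many contents, of level at most $\ell$. Choose $\ell'>\ell$ with $z_{\ell'}=1$. Given $\omega$, the contents of level at most $\ell$ inside different blocks of level $\ell'$ are independent. So for all large $n$ we have
$$
\int f\cdot T^ng\,d\mu=\int\E(f|\omega)\cdot T^n\E(g|\omega)\,d\mu .
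$$
Since the odometer is ergodic, the averages over $n$ converge to $\int f\,d\mu\int g\,d\mu$.

\smallskip
\emph{Proof of (iv).} Let $\eta$ be an ergodic array that agrees locally with $\xi$. Expanding the square gives $\int(\sum_\gamma\eta_{(\ell,j,\gamma)}-1)^2=0$, so $\eta$ assigns one content to each cell at almost every point. The joint law of $p$ cells of one level, and of two cells of consecutive levels, is the same as for $\xi$.

It follows that all contents are legal and that $e_{jj'}=e_{j'j}$. Define the value of a variable of level $\ell$ by reading the cell of level $\ell$ that consists of this variable alone. Then every cell containing the variable gives it this value. By Lemma~\ref{L:flow}, the rules \eqref{E:rules} hold almost everywhere. Moreover, $u^\ell$ is read from $p$ cells of level $\ell$, so
\begin{equation}\label{E:half}
\mu(u^\ell=1)=\tfrac12 .
\end{equation}

By the first two rules, the words $s^\ell(x)$ are the initial segments of a branch $z'(x)$ of $\tau$. The functions $s^\ell$ and $u^\ell$ are $T$-invariant outside a set of measure $1/L_\ell$. Since each letter of $z'$ is a letter of $s^\ell$ for all large $\ell$, the function $z'$ is invariant, and hence constant.

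Suppose that $z'_\ell=0$ for all $\ell\geq\ell_0$. The third rule gives $u^{\ell_0}=u^\ell$ for all $\ell\geq\ell_0$. Then $u^{\ell_0}$ is invariant too, and hence constant. This contradicts \eqref{E:half}, so $z'$ has infinitely many $1$'s.
\end{proof}

\section{From arrays to sets}\label{S:sets}

\subsection{The coding}
Number the elements $a\in\A_\ell$ by $i(a)\in\{1,\ldots,\alpha_\ell\}$, and let
$$
x_a:=M_{\ell-1}\,i(a),\qquad x'_a:=M_{\ell-1}(\alpha_\ell+1)\,i(a),
$$
$$
P_a:=x_a+L_\ell\Z_2,\qquad P'_a:=x'_a+L_\ell\Z_2 .
$$
The numbers $x_a,x'_a$ are multiples of $M_{\ell-1}$ lying strictly between $0$ and $M_\ell$. So the sets $P_a$, over all levels, are pairwise disjoint, and so are the sets $P'_a$. Let $D\subset\Z_2$ be the set of elements of even $2$-adic valuation; it has measure $\frac23$.

Given an array $\xi$, we define
\begin{equation}\label{E:B}
\begin{gathered}
B_1=B_2:=\{\omega\in D\},\\
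B_3:=\bigcup_a\{\omega\in P_a,\ \xi_a=1\},\qquad
B_4:=\bigcup_a\{\omega\in P'_a,\ \xi_a=1\}.
\end{gathered}
\end{equation}
The \emph{tower of height $h$} over a system is the space $X\times\{0,\ldots,h-1\}$ with the map $(x,t)\mapsto(x,t+1)$ for $t<h-1$ and $(x,h-1)\mapsto(Tx,0)$. It is ergodic if and only if $T$ is. In the tower of height $40$ we take the set
$$
A(\xi):=\bigcup_{i=1}^4B_i\times\{q_i\},\qquad (q_1,q_2,q_3,q_4):=(0,1,4,13).
$$
Let $c(\xi)\in\C^k$ be its correlation function.

\begin{proposition}\label{P:code}
Let $\xi$ be an array in which some $\xi_a$ is non-zero. If $c(\xi)\in\C^k_\erg$, then some ergodic array agrees locally with $\xi$.
\end{proposition}

The proof uses three lemmas. The first recovers the tower, the second recovers $\omega$, and the third lets us read the entries. Let $Q:=\{0,1,4,13\}\subset\Z/40\Z$. Its twelve non-zero differences $\pm1,\pm3,\pm4,\pm9,\pm12,\pm13$ are distinct.

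\begin{lemma}\label{L:ruler}
If $U\subset\Z/40\Z$ and $U-U=Q-Q$, then $U$ is a translate of $Q$ or of $-Q$.
\end{lemma}

\begin{proof}
After a translation, $0,13\in U$. Then $U\subset(Q-Q)\cap(Q-Q+13)=\{0,1,4,9,12,13\}$. The differences between $\{1,4\}$ and $\{9,12\}$ are $5,8,11$, and none of them lies in $Q-Q$. So $U\subset Q$ or $U\subset13-Q$. Equality holds because $U$ has twelve non-zero differences.
\end{proof}

\begin{lemma}\label{L:doubling}
Let $B$ be a set in an ergodic system, and suppose that $\mu(B\cap T^{-n}B)$ equals the measure of $D\cap(D-n)$ for all $n\in\Z$. Then $B=\{\omega\in D\}$ for some $\omega\colon X\to\Z_2$ with $T\omega=\omega+1$.
\end{lemma}

\begin{proof}
The complement $B^c$ has the same correlations as $D^c=2D$, and these vanish at odd times. So $X_1:=\bigcup_{m\in\Z}T^{2m}B^c$ is disjoint from $TX_1$, and $X_1\cup TX_1=X$ by ergodicity. The system $(X_1,2\mu,T^2)$ is ergodic, and its set $B^c$ again has the correlations of $D$.

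Repeating this, we get sets $X=X_0\supset X_1\supset\cdots$ such that $X_m$ is $T^{2^m}$-invariant and the sets $T^tX_m$, $0\leq t<2^m$, partition $X$. Moreover, $X_m\setminus X_{m+1}$ lies in $B$ for even $m$ and in $B^c$ for odd $m$. Define $\omega\equiv t\bmod2^m$ on $T^tX_m$.
\end{proof}

\begin{lemma}\label{L:distance}
Let $a\in\A_\ell$, $b\in\A_\ell\cup\A_{\ell+1}$, and $n\equiv x'_b-x_a\bmod L_\ell$. If $\theta\in P_{\tilde a}$ and $\theta+n\in P'_{\tilde b}$, then $\tilde a=a$ and $\tilde b=b$.
\end{lemma}

\begin{proof}
Let $m$ be the smaller of the levels of $\tilde a$ and $\tilde b$. Then $n\equiv x'_{\tilde b}-x_{\tilde a}\bmod L_m$, so
$$
n\equiv M_{m-1}\big((\alpha_m+1)i'-i\big)\bmod M_m .
$$
Here $i=i(\tilde a)$ if $\tilde a$ has level $m$, and $i=0$ otherwise; $i'$ is defined in the same way from $\tilde b$. Since $4^{\alpha_m}\geq(\alpha_m+1)^2$, the map $(i,i')\mapsto(\alpha_m+1)i'-i$ is injective modulo $4^{\alpha_m}$ on $\{0,\ldots,\alpha_m\}^2$. Hence $m$ is the least integer with $M_m\nmid n$, and $n$ determines $(i,i')$.

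The same reasoning applies to $a,b$. So $m=\ell$ and $\tilde a=a$, and also $\tilde b=b$ if $b\in\A_\ell$. If $b\in\A_{\ell+1}$, then $\tilde b$ has level greater than $\ell$, and $x'_{\tilde b}\equiv x'_b\not\equiv0\bmod M_{\ell+1}$. This again gives $\tilde b=b$.
\end{proof}

Suppose now that $\xi,\xi'$ are two arrays on the same system with the same $\omega$. Form $B_3$ from $\xi$ and $B_4$ from $\xi'$, as in \eqref{E:B}. A function that is constant on blocks of level $\ell$ has the same integral over each of the $L_\ell$ sets $\{\omega\equiv t\bmod L_\ell\}$. Hence Lemma~\ref{L:distance} gives, for $a,b_1,\ldots,b_k\in\A_\ell$,
\begin{equation}\label{E:read1}
\mu\Big(B_3\cap\bigcap_{i=1}^kT^{-(x'_{b_i}-x_a)}B_4\Big)=\frac1{L_\ell}\int\xi_a\,\xi'_{b_1}\cdots\xi'_{b_k}\,d\mu .
\end{equation}
Similarly, for $a\in\A_\ell$ and $b\in\A_{\ell+1}$,
\begin{equation}\label{E:read2}
\sum_{0\leq t<L_{\ell+1}/L_\ell}\mu\big(B_3\cap T^{-(x'_b-x_a-tL_\ell)}B_4\big)=\frac1{L_\ell}\int\xi_a\,\xi'_b\,d\mu .
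\end{equation}
Indeed, the term with index $t$ is the integral of $\xi_a\xi'_b$ over $\{\omega\equiv x_a+tL_\ell\bmod L_{\ell+1}\}$, because the two times involved lie in the same block of level $\ell+1$.

\begin{proof}[Proof of Proposition~\ref{P:code}]
Let $\tilde A$ be a set with correlation function $c:=c(\xi)$ in an ergodic system $(\tilde X,\tilde\mu,\tilde T)$.

\smallskip
\emph{Step 1: the tower.} Let $U(x):=\{n\bmod40\colon\tilde T^nx\in\tilde A\}$. Since $U(\tilde Tx)=U(x)-1$, almost every $U(x)$ is a translate of one set $U$. The set $U-U$ consists of the residues of those $n$ with $c(n)>0$.

For all $i\neq j$, some translate of $B_j$ meets $B_i$ in positive measure. This follows from $D\cup(D-1)=\Z_2$ and, for the pair $B_3,B_4$, from \eqref{E:read1}. Hence $U-U=Q-Q$, and Lemma~\ref{L:ruler} applies.

We may assume that $U=Q$. If $k=1$, this is arranged by replacing $\tilde T$ with $\tilde T^{-1}$ if necessary. If $k\geq2$, then $B_1=B_2$ gives $c(1,n,0,\ldots,0)>0$ for some $n\equiv4\bmod40$. So $U$ contains a translate of $\{0,1,4\}$, which $-Q$ does not.

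Thus our system is the tower of height $40$ over the ergodic system $X':=\{x\colon U(x)=Q\}$ with the map $T':=\tilde T^{40}$ and the normalized measure $\mu'$. Moreover, $\tilde A=\bigcup_iB'_i\times\{q_i\}$ for some sets $B'_i\subset X'$. Evaluate $c$ at the points $(q_j-q_i+40n_t)_{t\leq k}$. Since the differences in $Q$ are distinct, we obtain
\begin{equation}\label{E:cross}
\mu'\Big(B'_i\cap\bigcap_{t=1}^kT'^{-n_t}B'_j\Big)=\mu\Big(B_i\cap\bigcap_{t=1}^kT^{-n_t}B_j\Big)\qquad(i\neq j,\ n_1,\ldots,n_k\in\Z).
\end{equation}

\emph{Step 2: the odometer.} By \eqref{E:cross}, $\mu'(B'_1\cap B'_2)=\frac23$. Averaging \eqref{E:cross} over $n_1=\cdots=n_k$ gives $\mu'(B'_1)\mu'(B'_2)=\frac49$. Hence $B'_1=B'_2$, and this set has the correlations of $D$. By Lemma~\ref{L:doubling}, $B'_1=\{\omega'\in D\}$ for some $\omega'$ with $T'\omega'=\omega'+1$.

We have $\one_D=\sum_{m\geq0}(-1)^m\one_{2^m\Z_2}$. So the Fourier coefficient of $\one_D$ at a character of order $2^r$ is $\sum_{m\geq r}(-\frac12)^m\neq0$. Therefore an integrable function on $\Z_2$ is determined by its correlations with the integer translates of $\one_D$. By \eqref{E:cross}, we get the following equality of functions on $\Z_2$:
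\begin{equation}\label{E:cond}
\E(\one_{B'_i}\,|\,\omega')=\E(\one_{B_i}\,|\,\omega),\qquad i=3,4 .
\end{equation}

\emph{Step 3: the entries.} For $a\in\A_\ell$ let
$$
\eta_a(x):=\one_{B'_3}(T'^{\,x_a-t}x),\qquad \eta'_a(x):=\one_{B'_4}(T'^{\,x'_a-t}x),
$$
where $t\in[0,L_\ell)$ is the residue of $\omega'(x)$. Then $\eta$ and $\eta'$ are ergodic arrays. By \eqref{E:cond}, the sets $B'_3$ and $B'_4$ are formed from $\eta$ and $\eta'$ as in \eqref{E:B}, and
$$
\int\eta_a\,d\mu'=\int\eta'_a\,d\mu'=\int\xi_a\,d\mu .
$$
By \eqref{E:read1} and \eqref{E:cross}, $\int\eta_a\eta'_a\,d\mu'$ also has this value, so $\eta_a=\eta'_a$. Now \eqref{E:read1}, \eqref{E:read2}, and \eqref{E:cross} show that $\eta$ agrees locally with $\xi$.
\end{proof}

\subsection{The correlation function of a tree}

\begin{proposition}\label{P:erg}
The function $c_\tau:=c(\xi^{\tau,z})$ does not depend on the branch $z$, and it depends continuously on $\tau$. It belongs to $\C^k_\erg$ if and only if $\tau$ is good.
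\end{proposition}

\begin{proof}
Each value of $c(\xi)$ is a finite linear combination of measures of intersections of $p$ sets $T^{-n}B_i$. Given $\omega$, each such set is either trivial or has the form $\{T^n\xi_a=1\}$, with $a$ determined by $\omega+n$. The level of $a$ can exceed $\ell$ only if $\omega+n\equiv0\bmod M_\ell$, an event of measure $1/M_\ell$. So the first two claims follow from Proposition~\ref{P:array}(ii).

If $\tau$ is good, we can choose $z$ with infinitely many $1$'s, and Proposition~\ref{P:array}(iii) gives $c_\tau\in\C^k_\erg$. The converse follows from Propositions~\ref{P:code} and \ref{P:array}(iv).
\end{proof}

For Theorem~\ref{T:main} we need a version for sets of measure $\frac12$.

\begin{corollary}\label{C:half}
There is a continuous map $\tau\mapsto c^\circ_\tau\in\C^1$ such that $c^\circ_\tau\in\C^1_\erg$ if and only if $\tau$ is good. For every $\tau$, the function $c^\circ_\tau$ is realized by a set $A^\circ$ with $\E(\one_{A^\circ}|\I)=\frac12$.
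\end{corollary}

\begin{proof}
Take $k=1$ and $A:=A(\xi^{\tau,z})$. On the tower let
$$
\chi(x,t):=(-1)^t,\qquad f:=\chi\cdot(1-2\cdot\one_A),\qquad A^\circ:=\{f=1\}.
$$
By Proposition~\ref{P:array}(i), the sets $B_3$ and $B_4$ are both visited with frequency $\sum_\ell|J_\ell|/L_\ell$ along almost every orbit. For $B_1$ and $B_2$ the frequency is $\frac23$. Since $q_1,q_3$ are even and $q_2,q_4$ are odd, we get $\E(f|\I)=0$. We also get that $\E(\one_A|\I)$ is a constant $a\leq\frac1{10}$. The correlation function of $A^\circ$ is
$$
c^\circ_\tau(n)=\tfrac14\big(1+(-1)^n\gamma(n)\big),\qquad\text{where }\gamma(n):=1-4a+4c_\tau(n).
$$
It is continuous in $\tau$, since $a=c_\tau(0)$, and it lies in $\C^1_\erg$ if $\tau$ is good.

Conversely, suppose that $c^\circ_\tau\in\C^1_\erg$. Then some ergodic system has a $\pm1$ valued function $f'$ with $\int f'\cdot T^nf'\,d\mu=(-1)^n\gamma(n)$. The averages of $\gamma(n)$ tend to $(1-2a)^2>0$, so $-1$ is an eigenvalue. Let $\chi'$ be a $\pm1$ valued eigenfunction for it, and let $g:=\chi'f'$. Then $\int g\cdot T^ng\,d\mu=\gamma(n)$, and so $(\int g\,d\mu)^2=(1-2a)^2$. Changing the sign of $g$ if needed, we have $\int g\,d\mu=1-2a$. The set $\{g=-1\}$ then has correlation function $c_\tau$, so $\tau$ is good.
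\end{proof}

\section{From ergodic to weakly mixing systems}\label{S:wm}

\subsection{The skew products}
Fix $N\in\N$, and partition $\N$ into infinite sets $I_0,I_1,\ldots,I_N,I_+,I_*$. For each $i\in\{1,\ldots,N\}$ define words over $\{-1,0,1\}$ by $W_1:=0$ and
$$
W_{j+1}:=\begin{cases}
(W_j)^j\,0^j, & j\in I_i,\\
(W_j\,0)^j, & j\in I_{i'} \text{ with } 0\leq i'\leq N,\ i'\neq i,\\
(W_j\,1)^j\,(-1)^j, & j\in I_+,\\
(W_j)^j\,(W_j\,0)^j, & j\in I_* .
\end{cases}
$$
Here powers denote repetition. The letters of $W_j$ add up to $0$, and its length $h_j$ does not depend on $i$. We put $n_j:=h_j+1$.

These words describe a rank one construction by cutting and stacking. The $j$-th tower has $h_j$ levels, labelled by the letters of $W_j$. It is cut into one column for each displayed copy of $W_j$, and the other letters are spacers. Since $\sum_j1/h_j<\infty$, the total measure is finite. We get an ergodic system $(Y_i,\nu,R)$ in which the levels generate the $\sigma$-algebra. Let $\phi(y)\in\{-1,0,1\}$ be the label of the level of $y$.

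For any system $(Z,\rho,S)$, define $T_i$ on $Y_i\times Z$ by
$$
T_i(y,v):=(Ry,S^{\phi(y)}v).
$$
We also write $S$ for $\mathrm{Id}\times S$, which commutes with $T_i$.

\begin{lemma}\label{L:limits}
In the strong operator topology, $T_i^{n_j}$ converges to $T_i$ along $I_i$, to $\mathrm{Id}$ along $I_{i'}$ for $0\leq i'\leq N$ with $i'\neq i$, and to $S$ along $I_+$. The map $T_i$ has no eigenvalue other than $1$, and its invariant functions are $S$-invariant. If $S$ is ergodic, then $T_i$ is weakly mixing.
\end{lemma}

\begin{proof}
Consider the bounded functions $F(y,v)$ that, for all large $j$, vanish outside the $j$-th tower and depend on $y$ only through its level in that tower. They are dense in $L^2$. Let $j$ be large, and let $y$ lie in a column of the $j$-th tower other than the last.

If $j\in I_i$, then $R^{h_j}y$ lies in the same level as $y$, and the labels read on the way add up to $0$. So $T_i^{h_j}F=F$ at $(y,v)$. In the same way, $T_i^{n_j}F=F$ at $(y,v)$ if $j\in I_{i'}$, and $T_i^{n_j}F=SF$ at $(y,v)$ if $j\in I_+$. The excluded points have measure tending to $0$, which gives the three limits.

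For $j\in I_*$, we have $T_i^{h_j}F=F$ above the first $j$ columns, and $T_i^{h_j+1}F=F$ above the next $j-1$ columns. In the limit each of these two sets carries half of $\norm F_2^2$. By approximation, every eigenvalue $\zeta$ satisfies $\zeta^{h_j}\to1$ and $\zeta^{h_j+1}\to1$ along $I_*$. Hence $\zeta=1$.

An invariant function is fixed by the limit $S$. If $S$ is ergodic on $Z$, such a function depends only on $y$, and so it is constant.
\end{proof}

\subsection{Transfer of correlation functions}
Let $c\in\C^k$ be realized by a set $A_0$ in some system. Let $(Z,\rho,S)$ be the tower of height $3$ over this system, and let $A_1:=A_0\times\{0,1,2\}$. The correlation function of $A_1$ is
$$
c^*(m_1,\ldots,m_k)=\frac13\sum_{t=0}^2c\Big(\Big\lfloor\frac{m_1+t}3\Big\rfloor,\ldots,\Big\lfloor\frac{m_k+t}3\Big\rfloor\Big),
$$
and $c^*(3m_1,\ldots,3m_k)=c(m_1,\ldots,m_k)$. We call the set $Y_i\times A_1$ in the system $T_i$ the \emph{model}. Its correlation function is
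$$
\Phi_i(c)(m_1,\ldots,m_k):=\int c^*\big(\phi_{m_1}(y),\ldots,\phi_{m_k}(y)\big)\,d\nu(y),
$$
where $\phi_m$ is the cocycle generated by $\phi$. The map $\Phi_i\colon\C^k\to\C^k$ is continuous.

\begin{proposition}\label{P:transfer}
If $c\in\C^k_\erg$, then $\Phi_i(c)\in\C^k_\wm$. If $\Phi_i(c)\in\C^k_\erg$, then $c\in\C^k_\erg$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{L:limits}. For the second, let $A$ realize $\Phi_i(c)$ in an ergodic system $(X,\mu,T)$. We may assume that the sets $T^nA$ generate the $\sigma$-algebra.

\smallskip
\emph{Step 1: recovering $S$.} The distances $\norm{T^m\one_A-T^{m'}\one_A}_2$ are the same as in the model. So $T^{n_j}\one_A$ and $T^{-n_j}\one_A$ converge in $L^2$ along $I_+$. The same then holds for products of translates of $\one_A$, and hence for all functions in $L^2$. The two limit operators are inverse to each other and are multiplicative on bounded functions. Thus $T^{n_j}$ converges strongly to an invertible measure preserving transformation that commutes with $T$. We denote it by $S$.

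Passing to the limit, we see that the integral of any product of at most $k+1$ functions $T^aS^b\one_A$ is the same as in the model. In particular, $A$ has correlation function $c^*$ under $S$. It remains to show that the process $(S^n\one_A)_{n\in\Z}$ is ergodic and comes from a tower of height $3$.

\smallskip
\emph{Step 2: the jumps.} Let $\delta:=S\one_A-\one_A$ and $J:=\{\delta\neq0\}$. If $\delta=0$, then $c^*$, $c$, and $\Phi_i(c)$ are constant. In that case $A$ is $T$-invariant, the constant is $0$ or $1$, and we are done. So assume that $\mu(J)>0$.

In the model, jumps occur only on the top floor of the tower. Hence $\int\delta\cdot S^n\delta\,d\mu=0$ when $3\nmid n$. We claim that in fact
\begin{equation}\label{E:jumps}
\delta\cdot S^n\delta=0\qquad\text{when }3\nmid n .
\end{equation}
We argue by induction on $n\geq1$. If $0<m<n$, then one of $m$ and $n-m$ is not divisible by $3$. So, by the inductive hypothesis, two jumps at distance $n$ have no jump between them, and they have opposite signs. Thus $\delta\cdot S^n\delta\leq0$, and since its integral is zero, \eqref{E:jumps} follows.

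\smallskip
\emph{Step 3: ergodicity.} Let $\Delta:=S^{-1}\delta+\delta+S\delta$. By \eqref{E:jumps}, $|\Delta|\leq1$. In the model $T\delta=S^{\phi(y)}\delta$, so that $T\delta\cdot\Delta=(T\delta)^2$. Therefore, in $X$ we have
$$
\int T\delta\cdot\Delta\,d\mu=\int|T\delta|\,d\mu ,
$$
and this forces $T\delta=\Delta$ on $T^{-1}J$.

By \eqref{E:jumps}, the visits of almost every $S$-orbit to $J$ lie in one residue class modulo $3$. The same is true for $T^{-1}J$. Comparing the two classes, we find an $S$-invariant function $m\colon X\to\{-1,0,1\}$ such that
$$
\delta(Tx)=\delta(S^{m(x)}x)\qquad\text{for }x\in T^{-1}J .
$$
As $m$ is $S$-invariant, the right side is non-zero on a set of measure $\mu(J)$. Hence the identity holds almost everywhere.

It follows that the sequence $(\delta(S^nTx))_{n\in\Z}$ is a shift of $(\delta(S^nx))_{n\in\Z}$. So every shift invariant event for the process $(S^n\delta)_{n\in\Z}$ is $T$-invariant, and this process is ergodic. In particular, jumps occur on almost every $S$-orbit, and the sign of the next jump determines $\one_A$. Hence the process $(S^n\one_A)_{n\in\Z}$ is ergodic.

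\smallskip
\emph{Step 4.} In the factor generated by this process, \eqref{E:jumps} shows that $S$ is a tower of height $3$ with top floor $\bigcup_nS^{3n}J$, and that $A$ is a union of full columns. The base is ergodic. Its intersection with $A$ has correlation function $(m_1,\ldots,m_k)\mapsto c^*(3m_1,\ldots,3m_k)$, which is $c$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

The ergodic measures and the weakly mixing measures are Borel subsets of the space of shift invariant measures on $\{0,1\}^\Z$. Correlations depend continuously on the measure. So all the sets in Theorems~\ref{T:main} and \ref{T:multi} are analytic, and it suffices to construct the two maps.

\begin{proof}[Proof of Theorem~\ref{T:multi}]
Take $N=1$ and the map $\tau\mapsto\Phi_1(c_\tau)$, and apply Propositions~\ref{P:erg} and \ref{P:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
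Choose $N$ and positive weights $w_1,\ldots,w_N$ with
$$
\sum_iw_i=1,\qquad\sum_iw_i^2=4\kappa .
$$
For $\kappa=\frac14$ we take $N=1$. Otherwise any $N\geq1/(4\kappa)$ will do, since then $\sum_iw_i^2$ takes all values in $[1/N,1)$.

Let $k=1$, and let $c^\circ_\tau$ and $A^\circ$ be as in Corollary~\ref{C:half}. Form the model of Section~\ref{S:wm} from $A^\circ$, for each $i\leq N$. Let $f_i$ be the function equal to $1$ on the model set and to $-1$ off it. Its spectral measure $\sigma_i\in\mathcal P$ is given by
$$
\widehat{\sigma_i}=4\Phi_i(c^\circ_\tau)-1 .
$$
We define
$$
\sigma_\tau:=\frac1{4\kappa}\sum_{i=1}^Nw_i^2\,\sigma_i ,
$$
which depends continuously on $\tau$.

The function $f_i$ is orthogonal to the $S$-invariant functions. So Lemma~\ref{L:limits} shows that $\sigma_i$ is continuous. It also shows that, in $L^2(\sigma_i)$,
\begin{equation}\label{E:spec}
e(n_jt)\to e(t)\ \text{ along }I_i,\qquad e(n_jt)\to1\ \text{ along }I_{i'}\quad(0\leq i'\leq N,\ i'\neq i).
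\end{equation}
Hence the measures $\sigma_i$ are mutually singular. By the Riemann--Lebesgue lemma, they are also singular to Lebesgue measure.

\smallskip
\emph{Proof of (i).} If $\tau$ is good, we can take $A^\circ$ in an ergodic system. Then each $T_i$ is weakly mixing, and so is their product. On the product, the function
$$
g:=\tfrac12\Big(1+\sum_iw_if_i\Big)
$$
has values in $[0,1]$, mean $\frac12$, and covariances $\kappa\,\widehat{\sigma_\tau}(n)$.

We turn $g$ into a set by independent sampling, as in \cite[Proposition~4.1]{BFW17}. Take a further product with the Bernoulli shift on $[0,1]^\Z$, with coordinates $t_n$, and let $A:=\{t_0\leq g\}$. The system is weakly mixing, $\mu(A)=\frac12$, and $d_A(n)=\kappa\,\widehat{\sigma_\tau}(n)$ for $n\in\N$.

\smallskip
\emph{Proof of (ii).} Let $A$ be a set in an ergodic system with $d_A(n)=\kappa\,\widehat{\sigma_\tau}(n)$ for all $n\in\N$. We show that $\tau$ is good.

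The spectral measure of $\one_A-\mu(A)$ differs from $\kappa\sigma_\tau$ by a multiple of Lebesgue measure. Applying spectral projections, we write
$$
\one_A=\mu(A)+g_1+\cdots+g_N+h .
$$
Here $g_i$ is real valued, with mean zero and spectral measure $\frac14w_i^2\sigma_i$, and $h$ has absolutely continuous spectral measure. By \eqref{E:spec}, the functions $T^{n_j}\one_A$ converge weakly along $I_0$ to $\mu(A)+\sum_ig_i$. Hence
\begin{equation}\label{E:range}
0\leq\mu(A)+g_1+\cdots+g_N\leq1 .
\end{equation}

Next we show that the $g_i$ are independent. For each $i$, let $F_i$ be bounded and measurable with respect to the process $(T^ng_i)_{n\in\Z}$. Fix $i$. By \eqref{E:spec}, along $I_i$ we have $T^{n_j}F_i\to TF_i$, and $T^{n_j}F_{i'}\to F_{i'}$ for $i'\neq i$, in $L^2$. So the integral $\int F_1\cdots F_N\,d\mu$ does not change when $F_i$ is replaced by $TF_i$. Iterating and averaging, we may replace $F_i$ by $\int F_i\,d\mu$, because $T$ is ergodic. Doing this for each $i$ proves independence.

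Let $\operatorname{osc}$ denote the essential supremum minus the essential infimum. A function with mean zero satisfies $\operatorname{osc}\geq2\norm{\cdot}_2$, with equality only if its absolute value is constant. By independence and \eqref{E:range},
$$
1\geq\operatorname{osc}\Big(\sum_ig_i\Big)=\sum_i\operatorname{osc}(g_i)\geq\sum_i2\norm{g_i}_2=\sum_iw_i=1 .
$$
So equality holds throughout, and $g_1$ takes only the values $\pm w_1/2$. The set $\{g_1>0\}$ then has correlation function $\frac14(1+\widehat{\sigma_1})=\Phi_1(c^\circ_\tau)$, and it lies in an ergodic system. By Proposition~\ref{P:transfer}, $c^\circ_\tau\in\C^1_\erg$. By Corollary~\ref{C:half}, $\tau$ is good.
\end{proof}

\section{Combinatorial consequences}

\begin{proof}[Proof of Corollary~\ref{C:comb}]
All finite intersections of the sets $E-n$ have densities if and only if $\one_E$ is generic for a shift invariant measure $m$ on $\{0,1\}^\N$. In this case, let $C$ be the cylinder that corresponds to an intersection $F$. The upper limit in \eqref{E:hom} equals
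$$
\Big\Vert\frac1H\sum_{h=1}^HT^h\one_C-m(C)\Big\Vert_{L^1(m)} .
$$
The functions $\one_C$ and the constants span a dense subspace of $L^1(m)$. So $E$ is homogeneous if and only if $m$ is ergodic.

Every ergodic measure has a generic point. Therefore the sequences $d(E\cap(E-n))-d(E)^2$ of homogeneous sets are exactly the sequences $d_A(n)$ of sets in ergodic systems, and Theorem~\ref{T:main} applies.
\end{proof}

\end{document}
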